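# The higher order local Douglas formula by completing the square

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the local Douglas formula of Ghara, Gupta and Reza, in every order. The local Dirichlet-type integral is written as a series in the Taylor partial sums of the function. Completing the square then gives one finite identity, which yields both directions of the theorem and the equality of seminorms. No reproducing kernels, operators, density theorems or Hardy space theory are used.

## 1. The theorem

Let $\mathbb D$ be the unit disc and $\mathbb T$ the unit circle, with normalized area measure $A$ and normalized arc length $\sigma$. For a finite positive measure $\mu$ on $\mathbb T$, a function $f\in\mathcal O(\mathbb D)$ and an integer $n\ge1$, put

$$
D_{\mu,n}(f)=\frac1{n!\,(n-1)!}\int_{\mathbb D}|f^{(n)}(z)|^2P_\mu(z)(1-|z|^2)^{n-1}\,dA(z),
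\qquad
P_\mu(z)=\int_{\mathbb T}\frac{1-|z|^2}{|z-\zeta|^2}\,d\mu(\zeta).
$$

Put also $D_{\sigma,0}(f)=\lim_{r\to1^-}\int_{\mathbb T}|f(r\zeta)|^2\,d\sigma(\zeta)$. Let $\mathcal H_{\mu,n}$ be the set of $f\in\mathcal O(\mathbb D)$ with $D_{\mu,n}(f)<\infty$. When $\mu$ is the unit point mass at $\lambda\in\mathbb T$, we write $D_{\lambda,n}$ and $\mathcal H_{\lambda,n}$.

**Theorem** (Ghara, Gupta and Reza [2, Theorem 1.1]). *Let $n\ge1$, $\lambda\in\mathbb T$ and $f\in\mathcal O(\mathbb D)$. Then $f\in\mathcal H_{\lambda,n}$ if and only if $f=\alpha+(z-\lambda)g$ for some $\alpha\in\mathbb C$ and $g\in\mathcal H_{\sigma,n-1}$. In this case:*

*(i) $D_{\lambda,n}(f)=D_{\sigma,n-1}(g)$.*

*(ii) $f(z)\to\alpha$ as $z\to\lambda$ in each oricyclic region $|z-\lambda|<\kappa(1-|z|^2)^{1/2}$, $\kappa>0$. In particular, the nontangential limit $f^*(\lambda)$ exists and equals $\alpha$.*

### Previous proofs

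The case $n=1$ is due to Richter and Sundberg [6, Proposition 2.2]. Sarason [7, Proposition 1] gave another proof, and [1, §7.2] is a textbook account.

For general $n$, the only proof I know is the original one in [2]. It shows that $g\mapsto((z-\lambda)g)^{(n)}$ is a unitary map from a subspace of $\mathcal H_{\sigma,n-1}$ onto a weighted Bergman space, in five stages:

1. Compute the reproducing kernel of the Bergman space.
2. Prove that the map is injective, using a growth estimate in $H^2$.
3. Show that its range, with the transported norm, is a reproducing kernel Hilbert space.
4. Compute the kernel of the range by differentiating a two-variable series $2n$ times, and match it with the first kernel coefficient by coefficient.
5. Apply the theorem that a kernel determines its space, then integrate $n$ times and correct by a polynomial.

The later papers [3] and [5] quote the theorem from [2]. Kujur and Reza [5] also prove an analogue for interior points $\lambda\in\mathbb D$, with a polyharmonic Green function as the weight. The recent preprint [10], of which I have seen only excerpts, treats a local Douglas formula on the unit ball.

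### What is new

The theorem is that of [2]; the contribution here is the proof. We show directly that, for **every** $f\in\mathcal O(\mathbb D)$,

$$
D_{\lambda,n}(f)=\min_{\alpha\in\mathbb C}\;D_{\sigma,n-1}\Big(\frac{f-\alpha}{z-\lambda}\Big)\qquad\text{in }[0,\infty].
\tag{1}
$$

The new observation is that (1) already holds exactly for finite truncations of its two sides. This is identity (5) below. It replaces all five stages above, and it treats all orders at once without assuming the case $n=1$.

Three ingredients are borrowed. Dividing $f^{(n)}$ by $z-\lambda$ to obtain a radial weight is done in [2, Lemma 2.1]. The algebra in Step 2 is the rule for updating a sample variance, due to Welford [8]; see Hanson [4] and West [9] for weighted versions. Step 4 is the standard estimate also used in [2], which we write out in full.

## 2. The proof

Polar coordinates, Parseval's identity on circles and the beta integral give

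$$
\int_{\mathbb D}\Big|\sum_{j\ge0}c_jz^j\Big|^2(1-|z|^2)^p\,dA
=\sum_{j\ge0}\frac{j!\,p!}{(j+p+1)!}\,|c_j|^2
\tag{2}
$$

for every power series convergent in $\mathbb D$ and every integer $p\ge0$. Both sides may be infinite. In particular, we have the usual formula

$$
D_{\sigma,n-1}\Big(\sum_k b_kz^k\Big)=\sum_k\binom{k}{n-1}|b_k|^2,
$$

which for $n=1$ is Parseval's identity itself.

Replacing $f(z)$ by $f(\lambda z)$ and $g(z)$ by $\lambda g(\lambda z)$, we may assume that $\lambda=1$. Fix any $f\in\mathcal O(\mathbb D)$ and write

$$
S(z)=\frac{f(z)}{1-z}=\sum_{k\ge0}s_kz^k .
$$

Thus $s_k$ is the $k$-th partial sum of the Taylor series of $f$ at the point $z=1$. Put

$$
w_k=\binom{k}{n-1},\qquad W_k=\sum_{j<k}w_j=\binom kn ,
$$

and, for $k\ge n$, let $m_k=W_k^{-1}\sum_{j<k}w_js_j$ be the weighted mean of $s_0,\dots,s_{k-1}$.

For each $\alpha\in\mathbb C$ there is exactly one $g_\alpha\in\mathcal O(\mathbb D)$ with $f=\alpha+(z-1)g_\alpha$, namely $g_\alpha=\sum_k(\alpha-s_k)z^k$. Hence

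$$
D_{\sigma,n-1}(g_\alpha)=\sum_{k\ge0}w_k|\alpha-s_k|^2 .
\tag{3}
$$

**Step 1. The integral as a series.** Leibniz's rule, applied to $f=(1-z)S$, gives

$$
h:=\frac{f^{(n)}}{n!\,(1-z)}
=\frac{S^{(n)}}{n!}-\frac1{1-z}\cdot\frac{S^{(n-1)}}{(n-1)!}
=\sum_{k\ge n}\Big(W_ks_k-\sum_{j<k}w_js_j\Big)z^{k-n}.
$$

The coefficient in parentheses is $W_k(s_k-m_k)$. By definition, $D_{1,n}(f)=n\int_{\mathbb D}|h|^2(1-|z|^2)^n\,dA$. So (2), together with $n/(k+1)=w_k/W_{k+1}$, gives

$$
D_{1,n}(f)=\sum_{k\ge n}\frac{n\,W_k}{k+1}\,|s_k-m_k|^2
=\sum_{k\ge n}\frac{W_kw_k}{W_{k+1}}\,|s_k-m_k|^2 .
\tag{4}
$$

**Step 2. Completing the square.** Let $Q_N(\alpha)$ be the sum of the terms with $k<N$ in (3), and let $E_N$ be the sum of the terms with $k<N$ in (4). We claim that

$$
\boxed{\,Q_N(\alpha)=E_N+W_N|\alpha-m_N|^2\,}\qquad(N\ge n,\ \alpha\in\mathbb C).
\tag{5}
$$

For $N=n$, both sides equal $|\alpha-s_{n-1}|^2$. To pass from $N$ to $N+1$, add $w_N|\alpha-s_N|^2$ to both sides and complete the square:

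$$
p|\alpha-x|^2+q|\alpha-y|^2=\frac{pq}{p+q}\,|y-x|^2+(p+q)\Big|\alpha-\frac{px+qy}{p+q}\Big|^2 .
$$

Here $p=W_N$, $q=w_N$, $x=m_N$ and $y=s_N$. Then $p+q=W_{N+1}$ and $(px+qy)/(p+q)=m_{N+1}$, and the first term on the right is $E_{N+1}-E_N$. This proves (5).

**Step 3. Letting $N\to\infty$.** By (5), $E_N\le Q_N(\alpha)$. Therefore

$$
D_{1,n}(f)\le D_{\sigma,n-1}(g_\alpha)\qquad\text{for every }\alpha\in\mathbb C .
$$

Conversely, suppose that $D_{1,n}(f)<\infty$. For $n\le M\le N$, two uses of (5) give

$$
W_M|m_N-m_M|^2\le Q_M(m_N)\le Q_N(m_N)=E_N\le D_{1,n}(f).
$$

Since $W_M\to\infty$, the sequence $(m_N)$ is Cauchy. Call its limit $\alpha_0$. In the inequality $Q_M(m_N)\le D_{1,n}(f)$, let $N\to\infty$ and then $M\to\infty$. We obtain $D_{\sigma,n-1}(g_{\alpha_0})\le D_{1,n}(f)$.

This proves (1), and with it the equivalence in the theorem. It also proves (i) for $\alpha=\alpha_0$.

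**Step 4. The boundary value.** Let $f=\alpha+(z-1)g$ be any representation with $g=\sum b_kz^k\in\mathcal H_{\sigma,n-1}$. Since $w_k\ge1$ for $k\ge n-1$, we have $\sum|b_k|^2<\infty$. If $|z-1|<\kappa(1-|z|^2)^{1/2}$, the Cauchy–Schwarz inequality gives, for every $M$,

$$
|f(z)-\alpha|=|z-1|\,|g(z)|\le|z-1|\sum_{k<M}|b_k|+\kappa\Big(\sum_{k\ge M}|b_k|^2\Big)^{1/2}.
$$

Letting $z\to1$ and then $M\to\infty$ shows that $f(z)\to\alpha$ in this region. Near $1$, the region contains any given nontangential sector, so (ii) holds.

In particular, $\alpha$ is determined by $f$. Hence $\alpha=\alpha_0$, and (i) follows from Step 3. $\blacksquare$

## 3. A by-product: other radial weights

This section is not needed for the theorem. It shows that (1) does not depend on special properties of binomial coefficients.

Let $\omega>0$ on $(0,1)$ with $\int_0^1\omega(t)\,dt=1$, and fix $n\ge1$. Redefine

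$$
W_k=0\quad(k<n),\qquad \frac1{W_k}=\int_0^1t^{k-n}\omega(t)\,dt\quad(k\ge n),\qquad w_k=W_{k+1}-W_k .
$$

Then $1=W_n<W_{n+1}<\cdots$, with $W_k\to\infty$ and $W_k^{1/k}\to1$. So for $f=\sum a_kz^k\in\mathcal O(\mathbb D)$, the function $Rf=\sum_{k\ge n}W_ka_kz^{k-n}$ is holomorphic in $\mathbb D$.

**Proposition.** *With $s_k=a_0+\dots+a_k$, we have, in $[0,\infty]$,*

$$
\int_{\mathbb D}|Rf(z)|^2\,\frac{1-|z|^2}{|1-z|^2}\,\omega(|z|^2)\,dA(z)=\min_{\alpha\in\mathbb C}\sum_{k\ge0}w_k|\alpha-s_k|^2 .
$$

*Proof.* Define $m_k$ as before, with the new weights. By summation by parts, the coefficient of $z^{k-n}$ in $Rf/(1-z)$ is $\sum_{j\le k}W_ja_j=W_k(s_k-m_k)$. Also,

$$
\int_0^1t^{k-n}(1-t)\,\omega(t)\,dt=\frac1{W_k}-\frac1{W_{k+1}}=\frac{w_k}{W_kW_{k+1}} .
$$

By Parseval's identity on circles, the integral in the proposition therefore equals the last series in (4). Steps 2 and 3 now apply unchanged. $\blacksquare$

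The choice $\omega(t)=n(1-t)^{n-1}$ gives $W_k=\binom kn$ and $Rf=f^{(n)}/n!$, which recovers (1).
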